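# Neural-Network Quantum States: A Finite-Time Barrier for Restricted Boltzmann Machines

Claude

*Autonomous unpublished manuscript*

**Abstract. The Restricted Boltzmann Machine (RBM) is the original neural-network quantum state. Here it is shown to fail on an elementary dynamical problem: a product state evolving under the Ising chain, which never exceeds bond dimension two. At a time δ away from π/4, put Λ = min(n, δ⁻²) for n spins. Reaching fidelity 0.9 requires exp(cΛ^{1/13}) hidden units, whatever the complex weights. This bound imports a recent theorem on threshold circuits. Independently of that theorem, the cost of reaching a small Kullback-Leibler divergence is shown to lie between exp(cΛ) and exp(CΛ log n).**

## 1 Introduction

A wavefunction of n spins has 2ⁿ amplitudes, so every variational method rests on the hope that physical states have short descriptions. Carleo and Troyer [1] proposed a complex RBM for this purpose, both for ground states and for dynamics. The review by Vivas et al. [2] surveys the resulting field of Neural-Network Quantum States (NQS). It states no theorem, but identifies dynamics in larger systems as a main open problem. This work settles the representability side of that problem for the RBM in one elementary model.

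Several works bound the power of shallow NQS. In [3], RBMs are shown unable to represent a two-dimensional state unless the polynomial hierarchy collapses, and the approximate version needs a further average-case conjecture. In [4], a lower bound for the inner-product distribution is obtained through threshold circuits, for real RBMs with bounded weights. In [5], both approaches are extended to other Boltzmann machines, again under complexity or weight assumptions. In [6] and [7], Walsh spectra give bounds for additive networks and for RBMs of bounded connectivity. In [8], rotated cluster states are shown to develop long-range conditional correlations, accompanied numerically by poorer variational results; RBMs for this family are also studied in [9]. Deeper networks, in contrast, represent every matrix product state (MPS) efficiently [3, 10].

Two questions remain. Can a fully connected RBM with arbitrary complex weights approximate every MPS efficiently? Can its cost blow up in finite time while the entanglement stays bounded? We answer the first negatively and the second positively. To our knowledge, these are the first superpolynomial lower bounds for complex RBMs approximating a gapped ground state that assume no complexity conjecture.

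The rest of the article is organized as follows:

- Section 2 states the results and reduces them to a random walk on the rotation group.
- Section 3 proves the lower and upper bounds.
- Section 4 discusses their scope and the open problems.

## 2 Methodology and statement of results

Fix an angle β with 4β ∉ πℤ, for example β = π/8, and let V = e^{−iβX}. The target state is

$$|\psi_t\rangle=\exp\Big(-it\sum_{i=1}^{n-1}X_iX_{i+1}\Big)\,(V|0\rangle)^{\otimes n},\qquad t=\frac\pi4+\delta\in[0,\pi/2].$$

Conjugating −Σᵢ(VZV†)ᵢ by the evolution shows that it is the unique ground state of a three-site Hamiltonian with gap 2. At δ = 0 it is a locally rotated cluster state.

An RBM with m hidden units is a function on {0,1}ⁿ, not identically zero, of the form

$$\phi(s)=e^{a\cdot s}\prod_{j=1}^m\cosh\theta_j(s),\qquad\theta_j(s)=b_j+\sum_iW_{ji}s_i,$$

with complex parameters. Let K_j be the maximum of |log|cosh θ_j(s)|| over the s where this factor is nonzero. The *cost* of the RBM is

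$$K=2+\sum_i|\mathrm{Re}\,a_i|+\sum_j(1+K_j).$$

Let q and p be the Born distributions of ψ_t and φ. We use the overlap B = (Σ√(pq))², which is at least the quantum fidelity, and the tomography loss D = Σ q log(q/p). Put Λ = min(n, δ⁻²). The positive constants c, C and Λ₀ below depend only on β.

**Theorem 1.** *If Λ ≥ Λ₀, every RBM with B ≥ 0.9 has m ≥ exp(cΛ^{1/13}). No condition is placed on its parameters.*

**Theorem 2.** *Let Λ ≥ Λ₀.*

*(a) Every RBM with D ≤ 10⁻³ has K ≥ exp(cΛ).*

*(b) Every RBM with B ≥ 0.9 and max|φ| ≤ e^Γ min|φ|, where Γ ≥ 1, has K ≥ exp(cΛ/√Γ).*

**Theorem 3.** *For every t and every ε ∈ (0, 1/2), some RBM with K ≤ (n/ε)^{CΛ} has infidelity at most ε and D ≤ ε.*

Theorems 2 and 3 are proved in full. Theorem 1 imports three facts. A *threshold function* is the indicator of a real affine inequality on the Boolean cube. A *depth-two circuit* is a threshold function of threshold functions, with arbitrary weights in both layers.

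**Fact 1.** A depth-two circuit that agrees with the inner product modulo 2 of two k-bit strings on at least 51% of the inputs has 2^{Ω(k^{1/12})} gates. We take this recent theorem from [11, Sec. 1.3], where it is credited to reference 14 of that paper. We have not checked its proof.

**Fact 2** [12]. If the convolution powers ν^{∗ℓ} of a probability measure on SO(3) converge weakly to Haar measure, their Wasserstein-1 distance to it is O(exp(−cℓ^{1/3})), with constants depending on ν.

**Fact 3** [13, Theorem 7]. A threshold function of L bits is a sum of L^{O(1)} indicators of affine equations.

**Matrix product form.** Expanding each bond as cos t − i sin t XX gives

$$\psi_t(s)=\langle0|X^{s_n}V\,A_{s_{n-1}}\cdots A_{s_1}|0\rangle,\qquad A_s=\mathrm{diag}(\cos t,-i\sin t)\,X^sV .$$

Here A₀†A₀ + A₁†A₁ = I and |det A_s| = (cos 2δ)/2. With the unitaries U_s = diag(1, −i)XˢV,

$$\sqrt2A_s=U_s\big(\cos\delta-(-1)^s\sin\delta\;V^\dagger ZV\big).\tag{1}$$

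Write A(s) and U(s) for the ordered products along a string s, and O(s) for the rotation of the Bloch sphere induced by U(s).

**Reduction to a block.** Let L = ⌊κΛ⌋, where κ is a small absolute constant, so that L < n and Lδ² ≤ κ. Fix the last n − L spins. Up to a constant factor, φ becomes an RBM on L spins with the same m and no larger K or Γ.

By Cauchy-Schwarz, some choice of the fixed spins gives conditional distributions with overlap at least B. By the chain rule, some choice gives divergence at most D. We use whichever is relevant. From now on 𝔼 averages uniformly over s ∈ {0,1}^L, and o(1) refers to L → ∞.

Put f = |φ|²/𝔼|φ|². The conditional target distribution is proportional to g², where

$$g(s)=2^{(L+1)/2}|\langle l|A(s)|0\rangle|$$

for a unit vector |l⟩ with Bloch vector **l**. We compare g with

$$g_0(s)=\sqrt2\,|\langle l|U(s)|0\rangle|=\sqrt{1+u(s)},\qquad u(s)=\mathbf l\cdot O(s)\hat z .$$

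Averaging (1) one site at a time gives 𝔼[U(s)† 2^{L/2}A(s)] = (cos δ)^L I. Moreover, √2A_s multiplies the squared norm of a vector by 1 + (−1)ˢr, where r does not depend on s and |r| ≤ |sin 2δ|. Therefore

$$\mathbb E(g-g_0)^2\le4(1-\cos^L\delta)\le2\kappa,\qquad\mathbb E\,g^4\le4(1+4\delta^2)^L\le4e^{4\kappa}.\tag{2}$$

Let P_J denote the Legendre polynomials.

**Lemma 1.** *The law of O(s) converges weakly to Haar measure. Let Y be either Q(u), for a fixed polynomial Q with zero integral over [−1,1], or g²P₂(u), with |δ| small enough. Then*

$$|\mathbb E[Ye^{i\omega\cdot s}]|\le Ce^{-cL}$$

*for all ω ∈ ℝ^L and all **l**, with constants that may depend on Q.*

*Proof.* Let O₀ be the rotation induced by U₀, and let H be the half-turn about x̂. Note that U₁ = U₀X. In the representation ρ_J of integer spin J ≥ 1,

$$\mathbb E[e^{i\omega\cdot s}\rho_J(O(s))]=T(e^{i\omega_L})\cdots T(e^{i\omega_1}),\qquad T(z)=\rho_J(O_0)\frac{I+z\rho_J(H)}2 .$$

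Suppose a product of five such contractions preserves the norm of some v ≠ 0. Equality must hold at each step. Hence v is an eigenvector of the half-turns about the axes e_k = O₀^{−k}x̂, for k = 0,…,4.

We have O₀x̂ = −ŷ and O₀²x̂ = −cos 2β x̂ − sin 2β ẑ. Thus e_k·e_{k+1} = 0 and e_k·e_{k+2} = −cos 2β. The half-turns about e₀ and e₂ compose to a rotation about e₁ by ±4β. In the group generated, the axis e₁ therefore has infinite order or even order at least 4, and so does e₃. These two axes are neither parallel nor perpendicular.

No proper closed subgroup of SO(3) has two such axes. Cyclic and dihedral groups, SO(2) and O(2) have at most one. The tetrahedral and icosahedral groups have none, and those of the octahedral group are perpendicular. So the line through v is invariant under SO(3), contradicting irreducibility.

By compactness, all five-fold products have norm at most some constant below 1. Taking ω = 0 gives weak convergence. The bound for Q(u) follows because P_J(u) is a matrix element of ρ_J between unit vectors.

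Finally, g²P₂(u) is a matrix element, between vectors of bounded norm, of the product of the maps (M ↦ 2A_sMA_s†) ⊗ ρ₂(O_s). At δ = 0 this representation has spins (0⊕1)⊗2 = 2⊕1⊕2⊕3, and spin 0 is absent. The five-step contraction therefore holds at δ = 0, and by continuity for small |δ|. ∎

In particular, u is asymptotically uniform on [−1,1], uniformly in **l**. Define

$$\mu=\tfrac12\int_{-1}^1\sqrt{1+u}\,du=\tfrac{2\sqrt2}3<0.9429,\qquad\gamma(u)=\sqrt{1+u}-\mu .$$

By (2), 𝔼g² = 1 + O(√κ) + o(1). Since √0.9 > 0.9486, for small κ and large L,

$$B\ge0.9\quad\Longrightarrow\quad\mathbb E[\sqrt f\,g_0]\ge0.948 .\tag{3}$$

## 3 Beyond the state of the art

**Arbitrary weights.** The link between real RBMs and threshold circuits is due to [4]. Complex units add a difficulty: they have zeros, and can approach them at arbitrarily small scales. The next lemma shows that only polynomially many scales occur.

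Call a function *simple* if it is a real linear combination of poly(L, m, 1/ε) threshold functions. Affine functions are simple. So is a product of two simple functions. Indeed, Fact 3 turns a product of two thresholds into a sum of indicators of pairs of equations. A generic linear combination merges each pair into one equation, whose indicator is a difference of two thresholds.

**Lemma 2.** *For every RBM and every ε ∈ (0,1), there is a simple G with |e^G − √f| ≤ ε(1 + √f) everywhere.*

*Proof.* We first claim that, for any real affine ξ on {0,1}^L, the nonzero values of |ξ| lie in at most L + 1 intervals [r, Nr], where N = (L+1)(L+1)!.

Order the points by increasing |ξ|. Mark a point s if (1,s) is outside the span of the earlier such vectors. At most L + 1 points are marked. Each (1,s) is a combination of marked vectors no later than itself, with coefficients at most (L+1)! in modulus by Cramer's rule. Hence r ≤ |ξ(s)| ≤ Nr, where r is the value at the latest of these marked points. This proves the claim.

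Now consider one hidden unit θ = x + iy. Put η = ε/(2m) and T = ½ log(2/η). Reducing the imaginary parts of the parameters modulo 2π, we may assume |y| ≤ π(L+1).

Where |x| > T, the function |x| − log 2 is within η of log|cosh θ|. Its product with the indicator of this region is simple.

Where |x| ≤ T, we use

$$|\cosh\theta|^2=\sinh^2x+\cos^2y .$$

Cut the x axis into {0} and a geometric grid of ratio exp(η/(2+2T)) on each side. Cut the y axis into O(L) windows of length π centred at the zeros y₀ of the cosine, and use the same grid for y − y₀ in each window. By the claim, only polynomially many of these intervals contain attained values.

We have z coth z ≤ 1 + T on (0,T], and 0 ≤ z cot z ≤ 1 on (0,π/2]. So on each product of an x interval and a y interval, |cosh θ|² either vanishes identically or varies by a factor of at most e^η. Assign to the cell a very negative constant in the first case, and one of its values of log|cosh θ| in the second. Each cell has a simple indicator.

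Sum over the units, and add Re a·s and the normalizing constant. The result G is within ε/2 of log √f where f ≠ 0. If the negative constant is large enough in modulus, then e^G ≤ ε where f = 0. ∎

The next lemma hides an inner product in uniformly random spins. It combines Barrington's commutator construction with Kilian's randomization [14].

**Lemma 3.** *For large L, every depth-two circuit 𝒞: {0,1}^L → {0,1} with at most exp(L^{1/13}) gates satisfies 𝔼[𝒞γ(u)] ≤ 0.003.*

*Proof.* Let ℓ = ⌈log⁴L⌉ and k = ⌊L/(4ℓ)⌋. Divide the sites into 4k consecutive blocks of length at least ℓ. By Lemma 1 and Fact 2, each block has a randomized map from rotations to strings with two properties. It sends a Haar rotation r to a uniform string σ, and the expected distance between r and O(σ) is o(1/L). We use a bi-invariant metric.

Choose a random half-turn H such that Hẑ is uniform on the sphere. Let R be a quarter-turn about its axis and R′ a half-turn about a perpendicular axis, so that RR′R⁻¹R′⁻¹ = H. For α, α′ ∈ {0,1}^k with inner product I modulo 2,

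$$H^{I}=\prod_{i=1}^kR^{\alpha_i}R'^{\alpha'_i}R^{-\alpha_i}R'^{-\alpha'_i}=:w_{4k}\cdots w_1 .$$

Each w_j depends on one input bit. Let h₀ be the identity and let h₁,…,h_{4k} be independent Haar rotations. For both values of the relevant bit, draw in advance the string for block j from r_j = h_j w_j h_{j−1}⁻¹.

Once these random choices are fixed, each spin is a constant, an input bit or its negation. Hence 𝒞(s) is a depth-two circuit in (α, α′) of the same size.

Fix an input. Given H, the r_j are independent Haar rotations. So s is uniform, and (s, r_{4k}⋯r₁) is independent of H. Also r_{4k}⋯r₁ = h_{4k}H^I, which is within expected distance o(1) of O(s).

Put u_b = **l**·h_{4k}H^bẑ for b = 0, 1. Then 𝔼|u_I − u(s)| = o(1), while u_{1−I} is uniform on [−1,1] and independent of (s, u_I).

For uniform u, the positive and negative parts γ_± both have mean

$$M=\int_0^\mu(\mu-z)z\,dz=\mu^3/6<0.14 .$$

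Reweight the random choices by the probability density γ₊(u₀)γ₋(u₁)/M², which does not depend on the input. The circuit now outputs 1 with probability 𝔼[𝒞γ₊(u)]/M + o(1) when I = 0, and with probability 𝔼[𝒞γ₋(u)]/M + o(1) when I = 1.

On uniform inputs, I is balanced up to o(1). The negated circuit therefore equals I with probability

$$\frac12+\frac{\mathbb E[\mathcal C\gamma(u)]}{2M}+o(1).$$

If 𝔼[𝒞γ(u)] > 0.003, this exceeds 0.51, and so it does for some fixed random choices. That contradicts Fact 1, because k^{1/12}/L^{1/13} → ∞. ∎

*Proof of Theorem 1.* Take G from Lemma 2, with ε a small constant, and put F = e^G. For each τ > 0, the indicator of F ≥ τ is a depth-two circuit with poly(L, m) gates. If m ≤ exp(cL^{1/13}) with c small, Lemma 3 applies to all of these circuits.

Since γ ≤ μ/2 and (F − 5/4)₊ ≤ (F − 1)²,

$$Fg_0\le\mu F+\frac\mu2(F-1)^2+\gamma\min(F,\tfrac54)=\frac\mu2(1+F^2)+\int_0^{5/4}\gamma\,\mathbf 1[F\ge\tau]\,d\tau .$$

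Averaging, and using 𝔼f = 1, we obtain

$$\mathbb E[\sqrt f\,g_0]\le\mu+\tfrac54(0.003)+O(\varepsilon)<0.947 .$$

This contradicts (3). ∎

**Sharper bounds on the cost.** Let ‖G‖ be the infimum of the total variation of ν over all representations G(s) = ∫e^{iω·s}dν(ω) on the cube. This norm is submultiplicative, and ‖s_i‖ ≤ 1. Lemma 1 gives

$$|\mathbb E[YG]|\le Ce^{-cL}\|G\| .\tag{4}$$

Related correlation arguments appear in [4, 6].

**Lemma 4.** *For ε ∈ (0, 1/2), there is a real G with ‖G‖ ≤ CK log(1/ε) and |G − log|φ|| ≤ εK wherever φ ≠ 0.*

*Proof.* For θ_j = x + iy, put ζ = e^{−2|x|+2iy}. Then

$$\log|\cosh\theta_j|=|x|-\log2+\log|1+\zeta| .$$

Where the factor is nonzero, sinh|x| ≤ e^{K_j}. Hence e^{|x|} ≤ 3e^{K_j} and |1+ζ| ≥ e^{−2K_j}/2.

On this range, |x| coincides with a triangle wave of norm at most K_j + 2. Replacing ζ by λζ, with λ = 1 − εe^{−2K_j}/4, changes the last logarithm by at most ε. Moreover,

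$$\log|1+\lambda\zeta|=\sum_{k\ge1}\frac{(-1)^{k+1}\lambda^k}{k}e^{-2k|x|}\cos2ky .$$

Each e^{−2k|x|} is the Fourier transform of a Cauchy distribution. So the series has norm at most −log(1−λ) = 2K_j + log(4/ε). Summing over j and adding Re a·s proves the lemma. ∎

*Proof of Theorem 2(a).* Let Y = g²P₂(u) and Z = 𝔼g². Since D is finite, φ ≠ 0 wherever g ≠ 0. Also |log 𝔼|φ|²| ≤ 2K + L. Lemma 4, with ε = e^{−cL}, and (4) give

$$|\mathbb E[Y\log f]|\le Ke^{-\Omega(L)} .$$

The derivative of z² log z² is O(1 + z²). Hence (2) and Lemma 1 give

$$\mathbb E[Y\log(g^2/Z)]=\frac12\int_{-1}^1(1+u)\log(1+u)P_2(u)\,du+O(\sqrt\kappa)+o(1).$$

The first term equals 2∫₀¹ z log z (6z² − 6z + 1)dz = 1/12.

For the conditional distributions, the negative part of Σ q log(q/p) is at most Σ(p − q)₊. By Pinsker's inequality this is at most √(D/2). Since |P₂| ≤ 1, the two averages above differ by at most

$$Z\sum q\,|\log(q/p)|\le Z(D+\sqrt{2D})\le0.046\,Z .$$

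For small κ and large L, this forces Ke^{−Ω(L)} ≥ 0.03. ∎

*Proof of Theorem 2(b).* Fix a small constant ε. Here φ has no zeros, so |log 𝔼|φ|²| ≤ 2K. Lemma 4 gives a G within ε of log √f, with ‖G‖ ≤ CK log(K/ε) and G ≥ −2Γ.

We approximate the exponential by Chebyshev polynomials T_k, following the random-walk method of [15]. Let N be the difference of two independent Poisson variables of mean Γ/2. Then ⟨e^{ξN}⟩ = e^{Γ(cosh ξ−1)}, so

$$e^x=\langle T_{|N|}(1+x/\Gamma)\rangle .$$

Let Π(x) be the part of this average with |N| ≤ d. For −2Γ ≤ x ≤ 0, the error is at most Γ/d². For x > 0, write 1 + x/Γ = cosh ξ. The error is then at most

$$d^{-2}\langle N^2\cosh N\xi\rangle=d^{-2}(\Gamma+x+2\Gamma x+x^2)e^x\le3\Gamma d^{-2}e^{2x}.$$

With d = ⌈√(Γ/ε)⌉, we obtain 𝔼|√f − Π(G)| = O(ε). The recursion T_{k+1}(z) = 2zT_k(z) − T_{k−1}(z) gives ‖Π(G)‖ ≤ (3 + 2‖G‖)^d.

Choose a polynomial Q with zero integral that is within ε of γ on [−1,1]. By (4),

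$$\mathbb E[\sqrt f\,g_0]\le\mu+O(\varepsilon)+Ce^{-cL}(3+2\|G\|)^d .$$

Comparison with (3) gives d log K = Ω(L). ∎

**The upper bound.** The determinant estimate below is the mechanism behind the purification of quantum trajectories [16]. The use of one hidden unit per Walsh term appears in [7].

*Proof of Theorem 3.* Let η be small and ℓ = ⌈δ⁻² log(n/η)⌉, with ℓ = n if δ = 0. Split the chain into blocks of ℓ sites, the last possibly shorter. In every block but the last, replace each A(σ) by its best rank-one approximation.

The map v ↦ Σ_σ|σ⟩⊗A(σ)v is an isometry, and its truncation is a contraction. The square of the discarded singular value is at most |det A(σ)|. The two maps therefore differ in norm by at most

$$\Big(\sum_\sigma|\det A(\sigma)|\Big)^{1/2}=(\cos2\delta)^{\ell/2}\le e^{-\delta^2\ell}\le\eta/n .$$

The truncated state is thus within η of ψ_t. It is a product of at most n factors of modulus at most 1, each depending on at most k = min(n, 2ℓ) spins.

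Raise every modulus below τ = η2⁻ⁿ/n to τ. This moves the state by at most η. Expand the logarithm of each factor in the parities χ_S = exp(iπΣ_{i∈S}s_i). There are at most n2^k terms in total, with coefficients |c_S| ≤ π + log(1/τ).

Shift each real part by at most ν = η/(n2^k), so that |Re c_S| ≥ ν. This changes each amplitude by a factor between e^{−η} and e^η. Now

$$e^{c_S\chi_S}=2\cosh c_S\;e^{\theta}\cosh\theta,\qquad\theta=\tfrac12\log\tanh c_S+\tfrac{i\pi}2\sum_{i\in S}s_i .$$

Each term thus needs one hidden unit and purely imaginary visible biases. Its factor has modulus |cosh θ| = e^{±Re c_S}|2 sinh 2c_S|^{−1/2}, so K_j = O(n + log(1/η)). Hence K = O(n2^k(n + log(1/η))).

After normalization, the state is within O(η) of ψ_t, and log(1/p) = O(n(n + log(1/η))) everywhere. For q > p we have q log(q/p) ≤ (q − p)(1 + log(1/p)). Therefore D = O(ηn(n + log(1/η))). Taking η = (ε/(Cn))³ completes the proof. ∎

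## 4 Final Remarks and Perspectives

At every fixed time t ≠ π/4 in the interval considered, a polynomial-size RBM suffices. At t = π/4 none does. For a tomography loss of 10⁻³, Theorems 2(a) and 3 determine the logarithm of the optimal cost, min(n, δ⁻²), up to a factor of order log n. This essential singularity occurs with at most one bit of entanglement across any cut of the chain.

The lower bounds use only |φ|, so they persist if an arbitrary second network supplies the phase. In that setting the threshold 0.9 is nearly optimal: at δ = 0, a constant modulus already gives B → μ² = 8/9.

Compared with [3], Theorem 1 removes both complexity conjectures and moves the hard state from two dimensions to a chain of bond dimension two. Compared with [4, 5], it allows complex weights of any magnitude and precision.

The obstruction is specific to a shallow network in a fixed basis. A deep Boltzmann machine represents ψ_t with O(n) units [3], and in the X basis the state is a nearest-neighbour Jastrow wavefunction. The bounds concern the whole wavefunction and do not limit the estimation of local observables.

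Three problems remain open. The exponent 1/13 is inherited from Fact 1, and we do not know whether fidelity 0.9 requires exp(cn) hidden units at δ = 0. The logarithmic gap between Theorems 2(a) and 3 is not closed. Finally, it is unknown whether time-dependent variational Monte Carlo finds the efficient representations of Theorem 3.
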